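\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Permanent trapping and complete depletion of a Bose-Einstein condensate in a lattice with modulated interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A condensate with modulated interactions radiates matter waves, and interference between the paths leading out of its trap can make this radiation weak. In this work we determine whether the suppression lasts, for a mean-field condensate on two sites coupled symmetrically to two leads. We first bound the emission for drives of any strength and shape. For weak nonresonant drives we then derive rate equations whose error is controlled at all times. The outcome depends on the ratio $\beta$ of two emission channels and on the weight $Z$ of the ground state inside the trap. For $\beta<Z(4-Z)$, any population of the antisymmetric mode leaves a permanent remnant, which we give in closed form. For $\beta>4$, any population of the symmetric mode makes the entire condensate drain as $t^{-1/2}$. In between, the initial state selects the outcome. A resonant preparation pulse makes the total loss arbitrarily small under a drive that is never switched off.
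\end{abstract}

\maketitle

\section{Introduction}

Periodic driving is a standard means of controlling ultracold gases \cite{eckardt}, and Feshbach resonances allow the drive to act directly on the interactions \cite{chin}. A trapped condensate driven in this way ejects atoms in jets \cite{clark}. Lattice models, in which a small trap is attached to noninteracting leads, reduce this process to a few amplitudes and have been used to describe its onset \cite{lai1} and its resonant enhancement \cite{lai2}.

Lai and Li \cite{laili} considered a two-site trap with each site coupled to both leads. They found that the resonant burst of Ref.~\cite{lai2} is replaced by weak emission over a broad band of frequencies, and attributed this to destructive interference. Their evidence consists of finite-time numerics and a qualitative two-mode description of short times. It leaves open whether the atoms are retained or only released slowly, and how many of them remain.

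Related questions have been answered for other nonlinear Schr\"odinger equations by means of the nonlinear Fermi golden rule \cite{sigal}. Cuccagna, Kirr and Pelinovsky showed that a modulated nonlinearity empties a single bound state, with amplitude decaying as $t^{-1/4}$ \cite{ckp}; see also Ref.~\cite{cuccagna}. With two bound states and no drive, radiation makes the excited state relax to the ground state \cite{tsaiyau,sw}, and Gang and Weinstein computed the population transferred \cite{gw}. Maeda proved the instability of the excited state, and formulas for the final population, on a lattice \cite{maeda}. The excited mode of Ref.~\cite{laili} is protected by symmetry, and is a bound state in the continuum \cite{hsu} when its energy lies in the band. Without driving, the stability of such a condensate has been examined in a lossy triple well \cite{bychek}, and the creation of such states by scattering pulses has been studied for Kerr defects \cite{malyshev}.

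Here the modulation and the relaxation of the excited mode act together. We use the mode decomposition and golden-rule method of Refs.~\cite{sigal,ckp,tsaiyau,sw}, and obtain estimates that are uniform in time and in the initial populations. These show that the competition between the two processes produces two sharp thresholds, and they give the final population explicitly. In particular, the drive can stabilize the excited mode. To our knowledge neither the thresholds nor the final population have been obtained before.

In Sec.~\ref{model} we set up the model and prove a bound that holds for every drive. Section~\ref{drive} contains the long-time results, and Sec.~\ref{summary} summarizes them. The longer proofs are in the appendices.

\section{Model and Discrete Modes}\label{model}

Let $a_0,b_0$ be the condensate amplitudes on the two trap sites, and $a_j,b_j$ with $j\ge1$ those on the leads. With $\hbar=1$, the mean-field equations for the geometry of Ref.~\cite{laili} are
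\begin{align}
i\dot a_0&=Va_0-t_{ab}b_0-t_c(a_1+b_1)+g\chi(t)|a_0|^2a_0,\nonumber\\
i\dot a_1&=-t_c(a_0+b_0)-t_la_2,\label{gp}\\
i\dot a_j&=-t_l(a_{j-1}+a_{j+1}),\qquad j\ge2,\nonumber
\end{align}
together with the equations obtained by exchanging $a$ and $b$. Here $g>0$ and $\chi$ is real. A static interaction $U$ with a sinusoidal drive corresponds to $\chi=U/g+\sin\omega t$, and Ref.~\cite{laili} treats $U=0$. We measure energies in units of $t_{ab}>0$ and assume
\begin{equation}
\nu_s\equiv V-t_{ab}<-2t_l,\qquad 0<\kappa\equiv4t_c^2/t_l^2<1 .
\end{equation}
The total norm is conserved, so square-summable solutions exist for all times. The population of the trap is $N=|a_0|^2+|b_0|^2$.

Introduce $\psi_j=(a_j+b_j)/\sqrt2$ and $d=(a_0-b_0)/\sqrt2$. The differences $a_j-b_j$ with $j\ge1$ decouple, and we set them to zero. The antisymmetric mode $d$ has frequency $\nu_a=V+t_{ab}$. Its hopping amplitudes into the leads cancel exactly, so we call it dark.

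The linear evolution of $\psi$ is generated by a half-line Hamiltonian $\mathcal H$, with energy $\nu_s$ on site $0$, hopping $2t_c$ on the first bond and hopping $t_l$ on the others. Put $E=-t_l(z+1/z)$ with $|z|<1$. The surface Green's function of a lead is $-z/t_l$, and therefore
\begin{gather}
\langle0|(E-\mathcal H)^{-1}|0\rangle=-\frac{z}{t_lD(z)},\nonumber\\
D(z)=1+\frac{\nu_s}{t_l}z+(1-\kappa)z^2 .
\end{gather}
Since $D(0)>0>D(1)$ and $\kappa<1$, one root $z_0$ lies in $(0,1)$ and the other exceeds $1$. There is thus a single bound state $\Phi$, which we call bright. Its energy and its weight on the trap are
\begin{equation}
\nu=\nu_s-\kappa t_lz_0,\qquad
Z=\Phi_0^2=\Big(1+\frac{\kappa z_0^2}{1-z_0^2}\Big)^{-1}.
\end{equation}
The level spacing is $\Delta=\nu_a-\nu>0$. The continuum has the local density of states
\begin{equation}\label{rho}
\rho(E)=\frac1\pi\,\frac{\frac\kappa2\sqrt{4t_l^2-E^2}}
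{[(1-\frac\kappa2)E-\nu_s]^2+\frac{\kappa^2}4(4t_l^2-E^2)}
\end{equation}
for $|E|<2t_l$, and $\rho=0$ elsewhere.

We denote the bright and dark populations, their sum and the bright fraction by
\begin{equation}
x=|\langle\Phi,\psi\rangle|^2,\quad y=|d|^2,\quad n=x+y,\quad p=\frac xn .
\end{equation}
Their initial values are $x_0,y_0,n_0,p_0$. From now on all amplitudes are divided by $\sqrt{n_0}$. Then $n(0)=1$, and $g$ is replaced by $\epsilon=gn_0$.

Write $d=e^{-i\nu_at}v$ and $\psi_0=e^{-i\nu t}S$, and split $S=\sigma+\xi$ into its bound-state and continuum parts. Thus $X\equiv|\sigma|^2=Zx$. With $\mu(t)=\chi(t)e^{2i\Delta t}$, and a bar for complex conjugation, Eq.~(\ref{gp}) gives exactly
\begin{align}
i\dot\sigma&=Zf,\quad
f=\frac\epsilon2\big[\chi(|S|^2+2y)S+\bar\mu v^2\bar S\big],\label{sigma}\\
i\dot v&=\frac\epsilon2\big[\chi(y+2|S|^2)v+\mu S^2\bar v\big],\label{v}\\
\xi(t)&=\xi_{\rm in}(t)-i\int_0^tK(t-\tau)f(\tau)\,d\tau .\label{xi}
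\end{align}
Here $K(t)=\int\rho(E)e^{-i(E-\nu)t}dE$, and $\xi_{\rm in}$ is the linear evolution of the initial continuum part. It follows that
\begin{equation}\label{exact}
\dot y=\epsilon\im(\mu S^2\bar v^2),\qquad \dot n=2\im(\xi\bar f).
\end{equation}

Substituting $E=-2t_l\cos q$ turns $K$ into an integral over the circle with phase $2t_lt\cos q$ and smooth amplitude $(\kappa/\pi)\sin^2q/|D(e^{iq})|^2$. The amplitude has double zeros at both stationary points, so
\begin{equation}\label{kernel}
K(t)=t^{-3/2}\sum_\pm c_\pm e^{i(\nu\pm2t_l)t}+O(t^{-5/2})
\end{equation}
with constants $c_\pm$. We consider initial states for which
\begin{equation}\label{init}
|\xi_{\rm in}(t)|\le L\sqrt{x_0}\,w(t),\qquad w(t)=(1+t)^{-3/2},
\end{equation}
with a fixed $L$. This includes every superposition of the two discrete modes, for which $\xi_{\rm in}=0$. It also includes every state with empty leads, for which $\xi_{\rm in}=\psi_0(0)K$.

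The weakness of the emission can now be proved without an expansion in $\epsilon$. Start from a superposition of the discrete modes. By norm conservation, Duhamel's formula and Plancherel's theorem,
\begin{align*}
1-n(t)&=\int\rho(E)\Big|\int_0^te^{i(E-\nu)\tau}f\,d\tau\Big|^2dE\\
&\le2\pi\rho_{\max}\int_0^t|f|^2d\tau .
\end{align*}
In the original amplitudes $|f|=\epsilon|\chi|\,\big||a_0|^2a_0+|b_0|^2b_0\big|/\sqrt2$, which is at most $\epsilon|\chi|/\sqrt2$ because $N\le1$. Hence
\begin{align}
1-n(t)&\le\pi\rho_{\max}\,\epsilon^2\int_0^t\chi^2d\tau,\label{bound}\\
\pi\rho_{\max}&\le\frac{4t_c^2}{t_l(|\nu_s|-2t_l)^2}.\nonumber
\end{align}
This holds for every strength and waveform, resonant or not. A bounded drive needs a time of order at least $(\epsilon t_c)^{-2}$ to eject a finite fraction of the atoms.

The parameters of Ref.~\cite{laili} are $V=-2$, $t_{ab}=t_l=1$, $t_c=g=0.1$, $a_0(0)=1.01$ and $b_0(0)=1$. For them Eq.~(\ref{rho}) gives $\pi\rho_{\max}<0.0125$, and $\epsilon<0.204$. Less than $7\%$ of the atoms can therefore leave the discrete modes by $t=250$, at any $\omega\ge1$. By that time the resonantly driven trap of Ref.~\cite{lai2} is reported to be nearly empty \cite{laili}.

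\section{Weak Parametric Drive}\label{drive}

To go beyond the times covered by Eq.~(\ref{bound}), take
\[
\chi(t)=\sum_{\Omega\in\mathcal F}\chi_\Omega e^{-i\Omega t},\qquad \chi_{-\Omega}=\bar\chi_\Omega,
\]
with a finite symmetric set $\mathcal F$ of frequencies, which may contain $0$. The two terms of $f$ describe two channels. In the first, a bright atom absorbs energy $\Omega$ and leaves. In the second, two dark atoms collide, and one drops into the bright mode while the other leaves. The strengths of these channels, and their ratio, are
\begin{align}
A&=\frac{\pi Z}2\sum_\Omega|\chi_\Omega|^2\rho(\nu+\Omega),\nonumber\\
B&=\frac{\pi Z}2\sum_\Omega|\chi_\Omega|^2\rho(\nu+2\Delta+\Omega),\quad \beta=\frac BA .\label{AB}
\end{align}
We impose three conditions, for all $\Omega,\Omega'\in\mathcal F$:
\begin{itemize}
\item[(C1)] $A>0$;
\item[(C2)] $2\Delta\ne\Omega$ and $2\Delta\ne\Omega+\Omega'$;
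\item[(C3)] neither $\nu+\Omega$ nor $\nu+2\Delta+\Omega$ equals $\pm2t_l$.
\end{itemize}
For a sinusoidal drive with $U=0$, (C1) means
\begin{equation}
|\nu|-2t_l<\omega<|\nu|+2t_l,
\end{equation}
which identifies the broad emission band. The other two conditions remove at most four frequencies from it, namely $\Delta$, $2\Delta$ and $|\nu+2\Delta\pm2t_l|$.

Formally, the golden rule gives
\begin{align}
\dot x&=-\epsilon^2\big[A(Zx+2y)^2-By^2\big]x,\nonumber\\
\dot y&=-2\epsilon^2Bxy^2 .\label{formal}
\end{align}
To make this precise for all times, define an emission clock $\theta$ and a loss function $\Gamma$ by
\begin{gather}
\theta(t)=\epsilon^2A\int_0^txn\,d\tau,\nonumber\\
\Gamma(p)=(2-mp)^2+\beta(1-p)^2,\qquad m=2-Z .
\end{gather}
Appendix~\ref{rates} proves the following statement. \emph{Assume (C1)--(C3) and Eq.~(\ref{init}). There are $\epsilon_0,C>0$, depending only on the lattice, on $\chi$ and on $L$, such that for $\epsilon\le\epsilon_0$ and all $t\ge0$,}
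\begin{align}
\ln n&=-\int_0^t\Gamma(p)\,d\theta+R_1,\label{raten}\\
\ln\frac y{y_0}&=-2\beta\int_0^t(1-p)\,d\theta+R_2,\label{ratey}\\
|R_{1,2}|&\le C\epsilon\min\Big\{1,\ \theta+\sup_{[0,t]}x\Big\}.\label{error}
\end{align}
\emph{Equation~(\ref{ratey}) applies when $y_0>0$; otherwise $y\equiv0$. As $t\to\infty$, the errors $R_{1,2}$ converge, $x\to0$, and $N=Zx+y+o(n)$.}

The bright atoms are therefore always lost. The fate of the dark atoms is governed by the quadratic
\begin{align}
P(p)&=\Gamma(p)-2\beta(1-p)\nonumber\\
&=(2-mp)^2-\beta(1-p^2),
\end{align}
because Eq.~(\ref{formal}) is equivalent to $dp/d\theta=-(1-p)P(p)$. It satisfies $P(0)=4-\beta$ and $P(1)=Z^2$. Its roots are
\begin{equation}
p_\pm=\frac{2m\pm\sqrt{\beta(\beta-\beta_c)}}{m^2+\beta},\qquad \beta_c=Z(4-Z).
\end{equation}
Let $P_{\min}$ be the minimum of $P$ on $[0,p_0]$, and fix $\delta>0$. In Appendix~\ref{final} we prove the following results for the full equation~(\ref{gp}), under the same assumptions. The threshold for $\epsilon$ and the error constants may now depend on $\delta$, but they do not otherwise depend on the initial populations.

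(i) \emph{If $x_0,y_0>0$ and $P_{\min}\ge\delta$, a dark remnant survives forever, and $N(t)$ tends to}
\begin{equation}\label{remnant}
N_\infty=y_0\exp\Big[-2\beta\int_0^{p_0}\frac{dp}{P(p)}+O(\epsilon p_0)\Big].
\end{equation}

(ii) \emph{If $x_0,y_0>0$ and $P_{\min}\le-\delta$, the trap empties. The bright fraction tends to $p_+$, and}
\begin{equation}\label{drain}
\lim_{t\to\infty}\sqrt t\,N(t)=\frac{1-(1-Z)p_+}{2\epsilon\sqrt{Bp_+(1-p_+)}} .
\end{equation}

(iii) \emph{If $y_0=0$, then uniformly for $t\ge0$,}
\begin{equation}\label{sym}
n(t)=\frac{1+O(\epsilon)}{\sqrt{1+2Z^2A\epsilon^2t}} .
\end{equation}

On the dividing line $P_{\min}=0$, with $x_0,y_0>0$, the remnant obeys $N_\infty\le Cy_0\epsilon^c$ for some $c>0$. If $x_0=0$, then $S\equiv0$ and nothing is emitted. Result (iii) is the lattice counterpart of the decay law of Ref.~\cite{ckp}, while (i) and (ii) depend on the competition between the channels.

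There are three regimes. For $\beta<\beta_c$, the quadratic is positive everywhere, and (i) applies to all $x_0,y_0>0$ with a single $\delta$. With $r=\sqrt{\beta(\beta_c-\beta)}$, the integral in Eq.~(\ref{remnant}) equals
\begin{equation}
\frac1r\Big[\arctan\frac{(m^2+\beta)p_0-2m}r+\arctan\frac{2m}r\Big].
\end{equation}
For $p_0>m/2$, the leading term of $\ln(N_\infty/y_0)$ thus diverges as $-2\pi\sqrt{\beta_c/(\beta_c-\beta)}$ at the threshold.

For $\beta_c<\beta<4$ the system is bistable. States with $p_0<p_-$ leave a remnant, and states with $p_0>p_-$ drain. For $\beta>4$, result (ii) applies to all $x_0,y_0>0$, again with a single $\delta$. An arbitrarily small bright component then empties the trap.

The upper threshold has a simple origin. Dark atoms stimulate their own decay into the bright mode at a rate proportional to $By^2$. They also drive bright atoms out of the trap, at a rate proportional to $A(2y)^2$. When the second process wins, the bright seed is removed before it can grow. For $\beta<4$, Eq.~(\ref{remnant}) gives the total loss from a nearly dark condensate as
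\begin{equation}\label{loss}
1-N_\infty=\Big[\frac{4+\beta}{4-\beta}+O(\epsilon)\Big]p_0+O(p_0^2).
\end{equation}
Without the first channel, Eq.~(\ref{formal}) reduces to the known relaxation equations for an unstable excited state \cite{tsaiyau,sw,gw,maeda}.

All three regimes occur in the lattice of Ref.~\cite{laili}. Take $V=-2$ and $t_{ab}=t_l=1$. For small $t_c$ we have $\beta_c\to3$, the band is $1<\omega<5$, and Eqs.~(\ref{rho}) and (\ref{AB}) give
\begin{align}
\beta\to{}&\frac{\omega^2}{\sqrt{(\omega-1)(5-\omega)}}\nonumber\\
&\times\Big[\frac{\sqrt{(1+\omega)(3-\omega)}}{(4-\omega)^2}+\frac{\sqrt3}4\frac{U^2}{g^2}\Big].
\end{align}
The first term in brackets is absent for $\omega>3$. At $\omega=5/2$ this is $\beta\approx1.90+1.40\,U^2/g^2$, so the thresholds lie at $|U|/g\approx0.89$ and $1.23$. The static interaction therefore matters at long times. At a small fixed $U$, strengthening the drive turns complete depletion into permanent trapping.

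These results also show that the suppression is only a delay for a nearly symmetric state. In every regime $N_\infty\le y_0[1+O(\epsilon)]$, and the seed used in Ref.~\cite{laili} has $y_0\approx2.5\times10^{-5}$.

The resonance excluded by (C2) can be used to make the suppression permanent. Take $\chi=\sin2\Delta t$, and fix an initial state with real nonzero $\sigma(0)$ and $v(0)$. Over times of order $1/\epsilon$ the atoms are transferred coherently to the dark mode,
\begin{equation}\label{pulse}
y(t)=\frac{y_0}{y_0+x_0e^{-Z\epsilon t/2}}+O(\epsilon),\quad n=1+O(\epsilon).
\end{equation}
The direction of transfer is opposite to that in the short-time equations of Ref.~\cite{laili}; we derive it from Eqs.~(\ref{sigma}) and (\ref{v}) in Appendix~\ref{loading}. Choose a small $p_1<p_0$, and at the time
\begin{equation}
T=\frac2{Z\epsilon}\ln\frac{x_0(1-p_1)}{y_0p_1}
\end{equation}
switch to any drive that satisfies (C1)--(C3) and has $\beta<4$. Appendix~\ref{loading} shows that then
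\begin{equation}\label{store}
1-N_\infty=\frac{4+\beta}{4-\beta}\,p_1+O(p_1^2)+O(\epsilon),
\end{equation}
where the last constant depends on $p_1$ and on the initial state. The loss accumulated over infinite time can thus be made as small as desired, although the drive stays on inside the emission band.

\section{Summary}\label{summary}

We have followed the emission from a symmetrically coupled two-site condensate to infinite time. Interference limits the emission to order $\epsilon^2t_c^2t$ for every bounded drive. For weak nonresonant drives the symmetric mode is nevertheless always emptied, and the survival of the antisymmetric mode is decided by the thresholds $\beta=Z(4-Z)$ and $\beta=4$. The remnant and the asymptotic decay are given by Eqs.~(\ref{remnant}) and (\ref{drain}), and a preparation pulse allows almost all of the atoms to be kept.

The long-time results are asymptotic in $\epsilon$. We have not evaluated $\epsilon_0$, which is not uniform near the excluded frequencies. The frequencies $2t_{ab}$ and $4t_{ab}$ of the time traces in Ref.~\cite{laili} lie within $O(t_c^2)$ of $\Delta$ and $2\Delta$, so for those curves we claim only Eq.~(\ref{bound}). Under a drive held exactly at one of these two resonances, Appendix~\ref{rates} still gives $x\to0$, but we have not determined the remnant. Finally, all statements concern the mean-field equation. At finite atom number, quantum fluctuations can be expected to erode the remnant slowly, as they do in the static problem of Ref.~\cite{bychek}.

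\appendix

\section{Derivation of the rate equations}\label{rates}

Throughout, $C$ denotes constants independent of $\epsilon$, of time and of the initial populations, and $\epsilon$ is small enough. A star denotes convolution on $[0,t]$.

\emph{Preliminary bounds.} Put $\tilde n=\exp(-\int_0^t\Gamma\,d\theta)$ and $M=2L+1$. We work on an interval $[0,t_*]$ on which
\begin{equation}\label{boot}
\tfrac12\le n/\tilde n\le2,\qquad |\xi|\le M\sqrt n .
\end{equation}
These inequalities are strict at $t=0$. We shall show that they remain strict, so that by continuity $t_*$ can be taken arbitrarily large. The symbol $\|\cdot\|$ denotes the $L^2$ norm on $[0,t]$, with $t\le t_*$.

Since $Z^2\le\Gamma\le4+\beta$, we have $n\le2$ and $0\le\partial_t\tilde n^{-2}\le C\epsilon^2\le1$. For $\tau\le t$ this gives
\begin{align}
n(\tau)&\le4n(t)(1+t-\tau)^{1/2},\nonumber\\
n(t)&\ge\tfrac12(1+t)^{-1/2}.\label{slow}
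\end{align}
Equations~(\ref{sigma}), (\ref{v}) and (\ref{exact}) give
\begin{gather}
|f|+|\dot\sigma|\le C\epsilon n(\sqrt x+|\xi|),\nonumber\\
|\dot v|\le C\epsilon n|v|,\qquad|\dot n|\le C\epsilon n^2 .\label{deriv}
\end{gather}
In particular, $v$ vanishes either identically or never. By Eq.~(\ref{kernel}), $|K|\le Cw$. Inserting Eqs.~(\ref{slow}) and (\ref{deriv}) into Eq.~(\ref{xi}), we obtain
\begin{equation}\label{point}
\frac{|\xi|}{\sqrt n}\le\sqrt2L\,w^{5/6}+C\epsilon\,w^{5/6}*(\sqrt x+|\xi|).
\end{equation}
As $w^{5/6}$ is integrable, the right side is at most $\sqrt2L+C\epsilon<M$. The second inequality of Eq.~(\ref{boot}) is therefore strict.

Define $h=\epsilon\sqrt x\,n^{3/4}$. Then $h^2dt=A^{-1}\sqrt n\,d\theta$ and $n\le2e^{-Z^2\theta}$, so
\begin{equation}\label{h}
\|h\|^2\le C\min\{1,\theta\},\qquad \epsilon n\sqrt x\le Ch .
\end{equation}

\emph{The radiated field.} Setting $\xi=0$ in $f$ gives $f^{(0)}=\sum_jf_je^{-i\Omega_jt}$. Each $\Omega\in\mathcal F$ contributes two terms,
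\begin{align}
\Omega_j&=\Omega:&f_j&=\tfrac\epsilon2\chi_\Omega(X+2y)\sigma,\nonumber\\
\Omega_j&=\Omega+2\Delta:&f_j&=\tfrac\epsilon2\chi_\Omega v^2\bar\sigma .\label{channels}
\end{align}
The $\Omega_j$ are distinct by (C2). From Eq.~(\ref{deriv}),
\begin{gather}
|f_j|\le C\epsilon n\sqrt x,\qquad|f-f^{(0)}|\le C\epsilon n|\xi|,\nonumber\\
|\dot f_j|\le C\epsilon n(h+|\xi|).\label{fj}
\end{gather}
Let $K_j(t)=\int_t^\infty K(\tau)e^{i\Omega_j\tau}d\tau$. By (C3), both leading terms of Eq.~(\ref{kernel}) oscillate in this integral, and an integration by parts gives $|K_j|\le Cw$. The constants $G_j=-iK_j(0)$ satisfy $\im G_j=-\pi\rho(\nu+\Omega_j)$, by Fourier inversion. Another integration by parts gives
\begin{align*}
K*(f_je^{-i\Omega_jt})=e^{-i\Omega_jt}\big[&K_j(0)f_j(t)-K_j(t)f_j(0)\\
&-K_j*\dot f_j\big].
\end{align*}
We therefore write
\begin{equation}
\xi=\xi^{(1)}+\zeta,\qquad\xi^{(1)}=\sum_jG_jf_je^{-i\Omega_jt}.
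\end{equation}
Then $|\xi|\le Ch+|\zeta|$, and Eqs.~(\ref{xi}), (\ref{init}) and (\ref{fj}) yield
\[
|\zeta|\le C\sqrt{x_0}\,w+C\epsilon\,w*[n(h+|\zeta|)].
\]
Divide by $n(t)^{3/4}$ and use Eq.~(\ref{slow}). With $w_1=(1+t)^{-9/8}$, the result is
\begin{gather}
n^{-3/4}|\zeta|\le C\sqrt{x_0}\,w_1+u,\nonumber\\
u=C\epsilon\,w_1*(h+|\zeta|).
\end{gather}
The function $w_1$ is integrable and square integrable. Young's inequality gives $\|u\|\le C\epsilon(\|h\|+\|\zeta\|)$, while $\|\zeta\|\le C(\sqrt{x_0}+\|u\|)$. Hence
\begin{equation}
\|u\|\le C\epsilon(\|h\|+\sqrt{x_0}),\quad\|\zeta\|\le C(\|h\|+\sqrt{x_0}).
\end{equation}

All remainders below are bounded by a multiple of
\[
J=\epsilon\big(\sqrt x\,|\zeta|+h^2+|\zeta|^2\big).
\]
Its first term is at most $C\epsilon\sqrt{xx_0}\,w_1+hu$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{J}
\int_0^tJ\,d\tau\le C\epsilon\Big(\sup_{[0,t]}x+\|h\|^2\Big).
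\end{equation}

\emph{Oscillating terms.} Write $F_1\simeq F_2$ if $F_1-F_2=\dot b+O(J)$ with $|b|\le C\epsilon x$. Suppose that $\Lambda\ne0$ is a fixed frequency and that
\begin{equation}\label{Psi}
|\Psi|\le Cxn,\qquad|\dot\Psi|\le C\epsilon n^2\sqrt x(\sqrt x+|\xi|).
\end{equation}
Then
\begin{equation}\label{osc}
\epsilon^2\Psi e^{i\Lambda t}\simeq0 .
\end{equation}
Indeed, take $b=\epsilon^2\Psi e^{i\Lambda t}/(i\Lambda)$ and note that $\epsilon^2|\dot\Psi|\le C\epsilon h(h+|\xi|)\le CJ$.

\emph{The total population.} By Eqs.~(\ref{exact}) and (\ref{fj}),
\[
\frac{\dot n}n=\frac2n\im\big(\xi^{(1)}\bar f^{(0)}\big)+O(J).
\]
The coefficients $f_j\bar f_l/(\epsilon^2n)$ satisfy Eq.~(\ref{Psi}). Equation~(\ref{osc}) removes all terms with $j\ne l$, leaving
\begin{equation}\label{ndot}
\frac{\dot n}n\simeq-\frac{2\pi}n\sum_j\rho(\nu+\Omega_j)|f_j|^2=-\Gamma(p)\dot\theta .
\end{equation}
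Integrating, and using Eqs.~(\ref{h}) and (\ref{J}), proves Eq.~(\ref{raten}) with the bound~(\ref{error}). Since $n/\tilde n=e^{R_1}$, the first condition of Eq.~(\ref{boot}) is also strict. All the estimates therefore hold for $t\ge0$.

\emph{The dark population.} For $y_0>0$ put $\phi=\bar v/v$ and $W=\sigma^2\phi$, so that $|W|=X$. By Eq.~(\ref{exact}),
\begin{equation}\label{ydot}
\frac{\dot y}y=\epsilon\im(\mu W)+2\epsilon\im(\mu\sigma\phi\,\xi^{(1)})+O(J).
\end{equation}
By (C2), $\mu$ has no constant term. Let $\gamma$ be its antiderivative without constant term. Then $\epsilon\im(\mu W)\simeq-\epsilon\im(\gamma\dot W)$. Equations~(\ref{sigma}) and (\ref{v}) give
\[
\dot W=i\epsilon\big[\chi\alpha W-ZXy\bar\mu+W\re(\mu W)\big]+O(h|\xi|),
\]
where $\alpha=y+2X-Z(X+2y)$. Consequently
\begin{align*}
\epsilon\im(\gamma\dot W)={}&\epsilon^2\big[\alpha\re(\gamma\chi W)+\tfrac12\re(\gamma\mu W^2)\\
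&+(\tfrac12X^2-ZXy)\re(\gamma\bar\mu)\big]+O(J).
\end{align*}
The trigonometric sum $\gamma\chi$ has no constant term, by (C2). Neither do $\gamma\mu=\frac12\partial_t\gamma^2$ and $\re(\gamma\bar\mu)=\frac12\partial_t|\gamma|^2$. The coefficients $\alpha W$, $W^2$, $X^2$ and $Xy$ satisfy Eq.~(\ref{Psi}), by Eq.~(\ref{deriv}) and $|\dot\phi|\le C\epsilon n$. The first term of Eq.~(\ref{ydot}) is therefore $\simeq0$.

In the second term, the coefficients $\sigma\phi f_j/\epsilon$ also satisfy Eq.~(\ref{Psi}). Since $\mu=\sum_\Omega\bar\chi_\Omega e^{i(\Omega+2\Delta)t}$, only the second line of Eq.~(\ref{channels}) gives nonoscillating contributions. Thus
\begin{align*}
\frac{\dot y}y&\simeq-\pi\epsilon^2Xy\sum_\Omega|\chi_\Omega|^2\rho(\nu+2\Delta+\Omega)\\
&=-2\beta(1-p)\dot\theta .
\end{align*}
This proves Eq.~(\ref{ratey}) with the bound~(\ref{error}).

\emph{Limits.} If $\theta\to\infty$, then $n\to0$. If $\theta$ stays bounded, then $n$ is bounded below, so $x$ is integrable in time; as $\dot x$ is bounded, $x$ tends to zero. In both cases $x\to0$. Each $R_i$ is the sum of a constant, a term $O(\epsilon x)$ and an absolutely convergent integral, and so it converges. Finally, $\xi$ is square integrable and $x\to0$, so the right side of Eq.~(\ref{point}) tends to zero. Hence $N=|\sigma+\xi|^2+y=Zx+y+o(n)$.

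\emph{The two resonances.} Let $\chi=\sin\omega t$ satisfy (C1) and (C3). The derivation of Eq.~(\ref{ndot}) used (C2) only to make the $\Omega_j$ distinct, and they are still distinct at $\omega=2\Delta$. At $\omega=\Delta$, two terms share the frequency $\omega$ and must be added before squaring. Their sum has modulus at least $\frac\epsilon4\sqrt X(X+y)$. The function $\Gamma$ is then replaced by a time-dependent rate between $Z^2$ and $C$, and only these bounds were used. Thus $x\to0$ at both resonances.

\section{Derivation of the final states}\label{final}

The constants may now depend on $\delta$. Let $x_0,y_0>0$, put $\lambda=\ln(n/y)=-\ln(1-p)$, and let $\hat\lambda$ be the supremum of $\lambda$ on $[0,t]$. Subtracting Eq.~(\ref{ratey}) from Eq.~(\ref{raten}), and using $x\le2p\le2\lambda$, gives
\begin{gather}
\lambda=\lambda_0-\int_0^tP(p)\,d\theta+R,\nonumber\\
|R|+|R_2|\le C\epsilon\min\{1,\hat\lambda+\theta\},\label{lambda}
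\end{gather}
where $R=R_1-R_2$ converges as $t\to\infty$. If $\theta$ stays bounded, then $n$ is bounded below and $p\to0$.

\emph{Result (i).} Choose $\eta>0$, depending only on $\delta$ and $P$, such that $P\ge\delta/2$ on $[-\eta,p_0+\eta]$. As long as $p\le p_0+\eta$, Eq.~(\ref{lambda}) gives $\lambda\le\lambda_0+C\epsilon$, and hence $p\le p_0+C\epsilon$. By continuity this holds forever. It follows that
\[
\lambda+\tfrac\delta2\theta\le\lambda_0+C\epsilon(\hat\lambda+\theta),
\]
so $\hat\lambda+\theta\le C\lambda_0$. Thus $\theta$ is bounded and $p\to0$. Moreover, $R$ and $R_2$ are $O(\epsilon\min\{1,\lambda_0\})=O(\epsilon p_0)$.

Define $\tilde p$ by $1-\tilde p=(1-p)e^R$. Then $\tilde p=p+O(\epsilon p_0)$ and
\[
d\tilde p=-(1-\tilde p)P(p)\,d\theta .
\]
So $\tilde p$ decreases from $p_0$ to a limit of size $O(\epsilon p_0)$, and
\[
(1-p)\,d\theta=-[1+O(\epsilon)]\frac{d\tilde p}{P(\tilde p)} .
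\]
Inserting this into Eq.~(\ref{ratey}) proves Eq.~(\ref{remnant}).

\emph{Result (ii).} Let $p_*\in[0,p_0]$ satisfy $P(p_*)\le-\delta$. Choose $\eta>0$, depending only on $\delta$ and $P$, such that $P\le-\delta/2$ within distance $2\eta$ of $p_*$. Put $I=[p_*-\eta,p_*]$ if $p_*\ge2\eta$, and $I=[\eta,2\eta]$ otherwise.

We first show that $p\ge\max I$ at some time. This holds at $t=0$ unless $p_0<2\eta$. In that case, suppose that $p<2\eta$ forever, so that $P(p)\le-\delta/2$. Equation~(\ref{lambda}) gives first $\hat\lambda\le2\lambda_0+C\theta$ and then
\[
\lambda\ge\tfrac12\lambda_0+\tfrac\delta4\theta .
\]
Hence $\theta$ is bounded while $p$ does not tend to zero, which is impossible.

Next, $p$ cannot cross $I$ downward. Such a crossing would lower $\lambda$ by at least $\eta$, whereas Eq.~(\ref{lambda}) allows a decrease of at most $C\epsilon$ while $P<0$. Eventually, therefore, $p\ge\min I>\max\{0,p_-\}$. This forces $\theta\to\infty$ and $n\to0$.

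Because $R$ converges, the same argument applies at late times to any fixed small interval just below $p_+$, which can then no longer be crossed downward. Nor can $p$ stay below its upper end forever, since $-P$ would be bounded below by a positive constant and Eq.~(\ref{lambda}) would give $\lambda\to\infty$. Thus $\liminf p\ge p_+$. Likewise, an interval just above $p_+$ cannot be crossed upward at late times, and $p$ cannot stay above its lower end, since then $\lambda\to-\infty$. Hence $p\to p_+$.

For the decay law we use the exact relations
\begin{equation}\label{ntilde}
\partial_t\tilde n^{-2}=2\epsilon^2A\,p\,\Gamma(p)\,e^{2R_1},\qquad n=\tilde ne^{R_1}.
\end{equation}
The limit of $R_1$ cancels between them, and $A\Gamma(p_+)=2B(1-p_+)$. Therefore $n^{-2}/t\to4\epsilon^2Bp_+(1-p_+)$. Since $N/n\to1-(1-Z)p_+$, Eq.~(\ref{drain}) follows.

\emph{Result (iii).} Here $p\equiv1$ and $\Gamma=Z^2$, and integrating Eq.~(\ref{ntilde}) gives Eq.~(\ref{sym}).

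\emph{The dividing line.} If $P_{\min}=0$, then $\beta_c\le\beta<4$ and $0<p_-\le p_0$. If $N_\infty>0$, then $p\to0$, so $p=p_-$ at some time $t_1$. Let $\lambda_-=\lambda(t_1)$. Since $|P(p)|\le C|\lambda-\lambda_-|$, Gronwall's inequality applied to Eq.~(\ref{lambda}) gives
\[
|\lambda-\lambda_-|\le C\epsilon\,e^{C[\theta-\theta(t_1)]}\qquad(t\ge t_1).
\]
The clock must therefore advance by at least $C^{-1}\ln(1/\epsilon)$ before $p$ leaves a fixed neighborhood of $p_-$, in which $1-p$ is bounded below. Equation~(\ref{ratey}) then gives $N_\infty\le Cy_0\epsilon^c$.

\section{Derivation of the pulse relations}\label{loading}

Here the initial state and $p_1$ are fixed, and $\epsilon T$ is a constant. Norm conservation gives $|f|\le C\epsilon$, so $|\xi|\le Lw+C\epsilon$ by Eq.~(\ref{xi}). Replacing $S$ by $\sigma$ in Eqs.~(\ref{sigma}) and (\ref{v}) changes their right sides by $O(\epsilon w+\epsilon^2)$, whose integral over $[0,T]$ is $O(\epsilon)$.

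For $\chi=\sin2\Delta t$, the mean of $\chi$ is zero and the mean of $\mu$ is $i/2$. After one integration by parts, the oscillating terms also contribute $O(\epsilon)$ on $[0,T]$. By Gronwall's inequality, $(\sigma,v)$ stays within $O(\epsilon)$ of the solution of
\begin{equation}
\dot\sigma=-\frac{Z\epsilon}4v^2\bar\sigma,\qquad\dot v=\frac\epsilon4\sigma^2\bar v .
\end{equation}
This solution remains real and obeys $\dot y=-\dot x=Z\epsilon xy/2$. That proves Eq.~(\ref{pulse}) and gives $p(T)=p_1+O(\epsilon)$.

Now restart Eq.~(\ref{xi}) at time $T$. The new incoming term, at time $T+t$, is
\[
\xi_{\rm in}(T+t)-i\int_0^TK(T+t-\tau)f(\tau)\,d\tau .
\]
Its modulus is at most $(L+C\epsilon T)w(t)$. Since $x(T)\ge p_1/2$, Eq.~(\ref{init}) holds for the new problem with a constant independent of $\epsilon$. For $\beta<4$ and small $p_1$, result (i) applies and gives
\[
N_\infty=(1-p_1)\exp\Big[-2\beta\int_0^{p_1}\frac{dp}{P(p)}\Big]+O(\epsilon).
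\]
Expanding in $p_1$ proves Eq.~(\ref{store}).

\end{document}
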